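\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt,topsep=3pt}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\VU}{\mathsf{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\CL}{\mathsf{L}}
\newcommand{\CT}{\mathsf{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CM}{\mathsf{M}}
\newcommand{\Vfc}{\mathsf{V}_{\mathrm{fc}}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\hspu}{\mathbb{HSP}_{\mathrm{U}}}
\newcommand{\Sm}[1]{\textup{\textbf{\L}}_{#1}}
\newcommand{\Smw}[1]{\textup{\textbf{\L}}_{#1,\omega}}
\newcommand{\Wn}[1]{\m{W}_{#1}}
\newcommand{\Wnw}[1]{\m{W}_{#1,\omega}}
\newcommand{\Z}{\m{Z}}
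\newcommand{\two}{\m{2}}
\newcommand{\IMV}{[0,1]_{\mathsf{MV}}}
\newcommand{\IWH}{[0,1]_{\mathsf{WH}}}
\newcommand{\luk}{\textup{\L}}
\newcommand{\basic}{\mathrm{Basic}}
\newcommand{\basicfc}{\mathrm{Basic}_{\mathrm{fc}}}
\newcommand{\BHAP}{\mathcal{BH}_{\mathrm{AP}}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\ti}{\mathsf{i}}

\title{Interpolation in Basic Logic: A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fussner and Santschi's classification of the varieties of BL-algebras and of basic hoops with the amalgamation property, and hence of the axiomatic extensions of H\'ajek's basic logic with deductive interpolation. In such a variety, any two finite components of chains are interchangeable, and so are any two infinite ones. This reduces the classification to listing transitive relations on two points.
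\end{abstract}

\section{Introduction}

H\'ajek's basic logic $\m{BL}$ \cite{Hajek} is the logic of continuous triangular norms \cite{CEGT}. Its axiomatic extensions, which include \L ukasiewicz, G\"odel, and product logic, correspond to the varieties of BL-algebras. An extension has the \emph{deductive interpolation property} if every consequence $\varphi\vdash\psi$ splits as $\varphi\vdash\chi$ and $\chi\vdash\psi$ for some $\chi$ in the variables shared by $\varphi$ and $\psi$. This happens exactly when its variety has the amalgamation property (AP).

Montagna \cite{Montagna} proved that $\m{BL}$ has deductive interpolation and that uncountably many of its extensions do not, and he asked which ones do. Partial answers came from Cortonesi, Marchioni, and Montagna \cite{CMM}, Aguzzoli and Bianchi \cite{AB21,AB23}, and Fussner and Metcalfe \cite{FM}. Fussner and Santschi \cite{FS} settled the question with an explicit countable list; see also their survey \cite{FSsurvey}. Theirs is the only proof we know of. It develops a theory of essential extensions and essentially closed classes, and uses radicals and disconnected rotations to derive a series of closure properties. It then determines the poset of varieties of basic hoops with the AP cover by cover, which takes eleven cases for the largest interval. A further case analysis handles BL-algebras.

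The purpose of this paper is to prove the same classification more simply. A totally ordered basic hoop is an ordinal sum of Wajsberg chains, its components. Our argument has three steps.
\begin{enumerate}[label=(\arabic*)]
\item In a variety with the AP, a component can be exchanged for any other Wajsberg chain of the variety, provided that both are finite or both are infinite. One compactness argument proves this for cancellative, simple, and non-simple infinite components alike.
\item A variety of basic hoops with the AP is therefore determined by its Wajsberg chains and by the relation ``may lie below'' on the set $\{\text{finite},\text{infinite}\}$. This relation is transitive. The thirteen-element interval of \cite{FS} turns out to be the lattice of transitive relations on two points, so no covers need to be computed.
\item For BL-algebras, it remains to say which hoops may lie above an infinite MV-chain. It is enough to test the two-element hoop and the negative integers.
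\end{enumerate}
Essential extensions, essential closedness, and rotations are not needed.

No lemma proved in \cite{FS} is assumed. Beyond standard facts, we quote the ordinal sum decomposition, a general transfer theorem, and the known results on amalgamation of MV-algebras and Wajsberg hoops (Propositions~\ref{p:known}, \ref{p:AM}, and~\ref{p:FM}). All of these are also quoted in \cite{FS}. We do borrow ideas from that paper, whose results we number as in its arXiv version of March 2024. The statements of the two classifications and the bracket notation are theirs. Our Lemma~\ref{l:splice} merges the arguments of their Lemmas~4.8(i),(iv) and~5.8(i). The finite case of step (1) is in their Lemmas~4.8(ii) and~5.8(ii), and those two lemmas also contain special instances of the infinite case. The span used in our Lemma~\ref{l:BLnec} comes from their Lemma~5.8(iv). Amalgams are built component by component, as in \cite{Montagna,FS}.

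Section~\ref{s:prelim} collects the background. Section~\ref{s:exchange} carries out step (1), and Sections~\ref{s:hoops} and~\ref{s:BL} carry out steps (2) and (3), ending with the main result, Theorem~\ref{t:BL}. Section~\ref{s:logic} translates it into logical terms, and Section~\ref{s:end} concludes.

\section{Preliminaries}\label{s:prelim}

A \emph{basic hoop} is a commutative residuated lattice $\langle A,\wedge,\vee,\cdot,\to,1\rangle$ with greatest element $1$ in which $x(x\to y)\approx x\wedge y$ and $(x\to y)\vee(y\to x)\approx 1$ hold. A \emph{BL-algebra} has in addition a constant $0$ naming its least element, and we put $\neg x=x\to 0$. \emph{Wajsberg hoops} and \emph{MV-algebras} are the basic hoops and BL-algebras, respectively, that satisfy
\begin{equation}\label{e:waj}
(x\to y)\to y\approx(y\to x)\to x.
\end{equation}
A \emph{chain} is a totally ordered algebra. All classes are taken to be closed under isomorphism. A variety of basic hoops or BL-algebras is axiomatized by identities $p\approx 1$ and has the congruence extension property, and its finitely subdirectly irreducible members are its chains. By J\'onsson's Lemma, the chains in the variety $\vr(\K)$ generated by a class $\K$ of chains are the members of $\hspu(\K)$.

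Let $\Sm{n}=\Gamma(\mathbb{Z},n)$, $\Smw{n}=\Gamma(\mathbb{Z}\times_{\mathrm{lex}}\mathbb{Z},\langle n,0\rangle)$, and $\IMV=\Gamma(\mathbb{R},1)$, where $n\geq 1$ and $\Gamma$ is Mundici's functor \cite{CDM}. We call these the \emph{MV generators}. The \emph{Wajsberg generators} are their $0$-free reducts $\Wn{n}$, $\Wnw{n}$, $\IWH$, together with the negative cone $\Z$ of the integers. Both $\Sm{1}$ and $\Wn{1}$ are written $\two$. For a generator $\m{G}$, let $[\m{G}]$ be the class of chains in $\vr(\m{G})$. Classes of hoops will include the trivial hoop. The trivial BL-algebra takes part only in trivial spans, so \emph{BL-chains and MV-chains are assumed non-trivial}.

\begin{lemma}\label{l:waj}\hfill
\begin{enumerate}
\item Every non-trivial Wajsberg chain contains a copy of $\two$ or of $\Z$. The finite ones are the $\Wn{n}$, which are simple and contain $\two$. The only homomorphism from a subalgebra of $\Sm{n}$ to $\Sm{n}$ is the inclusion.
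\item If $z<1$ in a Wajsberg chain (MV-chain) and no power of $z$ is the least element, then $z$ generates a copy of $\Z$ (of $\Smw{1}$).
\item Every member of $[\Wnw{n}]$ has a homomorphism to $\Wn{n}$ that is injective on each finite subalgebra. In particular, the finite members of $[\Wnw{n}]$ form $[\Wn{n}]$. The same holds for $\Smw{n}$ and $\Sm{n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard \cite{CDM,AP}. Parts (i) and (ii) are read off from the representation of a Wajsberg chain as the negative cone, or as an interval $[0,u]$, of a totally ordered abelian group. For (iii), an ultrapower of $\Wnw{n}$ has a homomorphism $\rho$ onto $\Wn{n}$ such that $\rho^{-1}(1)$ is a cancellative hoop and $x^{n+1}=0$ for all other $x$. A proper filter of a subalgebra $\m{S}$ therefore lies in $\rho^{-1}(1)$, so $\rho$ induces a homomorphism on each non-trivial quotient of $\m{S}$. The preimage of $1$ is still cancellative, and so meets every finite subalgebra trivially. The MV case is identical.
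\end{proof}

We write a span of embeddings as $\m{A}\leq\m{B},\m{C}$. A \emph{one-sided amalgam} of it is an algebra $\m{D}\geq\m{B}$ with a homomorphism $h\colon\m{C}\to\m{D}$ that fixes $\m{A}$ pointwise. It is an \emph{amalgam} if $h$ is injective. A class has the \emph{(one-sided) AP} if it contains a (one-sided) amalgam of each of its spans. If $\m{A}$ is the trivial hoop, then $\m{D}=\m{B}$ with constant $h$ is always a one-sided amalgam.

\begin{prop}\label{p:known}\hfill
\begin{enumerate}
\item \textup{\cite[Theorem 13]{DL}} The chains of a non-trivial variety of MV-algebras with the AP form a class $[\m{G}]$, where $\m{G}$ is an MV generator.
\item \textup{\cite[Theorem 63]{MMT}} The chains of a non-trivial variety of Wajsberg hoops with the AP form a class $[\m{G}]$, where $\m{G}$ is a Wajsberg generator, or a class $[\Wn{n}]\cup[\Z]$.
\item \textup{\cite[Theorem 5]{AB21}} For every generator $\m{G}$ of either kind, $[\m{G}]$ has the AP.
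\end{enumerate}
\end{prop}

The \emph{ordinal sum} $\m{X}\oplus\m{Y}$ of chains with $X\cap Y=\{1\}$ is the chain on $X\cup Y$ that extends both and satisfies $x<y$ and $xy=y\to x=x$ for $x\in X\setminus\{1\}$ and $y\in Y$. Sums over any totally ordered index set are defined in the same way. It is immediate that finite sums commute with ultraproducts.

\begin{prop}[\cite{AM}]\label{p:AM}
Every totally ordered basic hoop is, in a unique way, an ordinal sum of non-trivial Wajsberg chains, called its \emph{components}.
\end{prop}

Write $x\ll y$ if $x,y<1$ and the component of $x$ is strictly below that of $y$; equivalently, if $x\leq y<1$ and $y\to x=x$. Two elements of a non-trivial chain share a component exactly when they satisfy~\eqref{e:waj}. Hence the components of a subalgebra are its non-trivial intersections with the components of the whole chain.

A BL-chain $\m{A}$ splits as $\m{A}_0\oplus\m{A}_+$. Its \emph{head} $A_0=\{x\mid\neg\neg x=x\}$ is its lowest component, regarded as an MV-chain, and its \emph{tail} $A_+=\{x\mid\neg x=0\}$ is a basic hoop. Homomorphisms send heads into heads and tails into tails.

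For a class $\V$, let $\Vfc$ consist of its chains with finitely many components. This includes the finitely generated chains in $\V$, so a variety $\V$ is determined by $\Vfc$.

\begin{lemma}\label{l:hom}\hfill
\begin{enumerate}
\item If $h$ is a homomorphism on a chain and $h(z)\neq 1$, then $h$ is injective on every subalgebra whose elements other than $1$ are all at most $z$.
\item Let $f\colon\m{X}\to\m{X}'$ and $g\colon\m{Y}\to\m{Y}'$ be homomorphisms of chains. If $f$ is injective or $g$ is constant, then $f\cup g\colon\m{X}\oplus\m{Y}\to\m{X}'\oplus\m{Y}'$ is a homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x<y$ in the subalgebra, then $y\to x\leq z$, so $h(y)\to h(x)\neq 1$.

(ii) For $x\in X\setminus\{1\}$ and $y\in Y$ we have $f(x)\neq 1$ or $g(y)=1$. In both cases $f(x)\leq g(y)$ and $f(x)g(y)=g(y)\to f(x)=f(x)$.
\end{proof}

\section{Exchange of components and amalgamation}\label{s:exchange}

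We pass between varieties and their chains by the following transfer theorem.

\begin{prop}[{\cite[Corollary 3.5]{FM}}]\label{p:FM}
For a variety $\V$ of basic hoops or BL-algebras, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\V$ has the AP.
\item The class of chains in $\V$ has the one-sided AP.
\item Every span of finitely generated chains in $\V$ has an amalgam in $\V$.
\end{enumerate}
\end{prop}

In particular, $\V$ has the AP whenever $\Vfc$ has the one-sided AP, because the product of one-sided amalgams of $\m{A}\leq\m{B},\m{C}$ and $\m{A}\leq\m{C},\m{B}$ is an amalgam.

In the next two lemmas, $\V$ is a variety of basic hoops with the AP, $\m{A}$ and $\m{B}$ are non-trivial Wajsberg chains, and $\m{X},\m{X}',\m{Y}$ are arbitrary, possibly trivial, chains. \emph{Both lemmas also hold, with the same proofs, for varieties of BL-algebras with the AP.} In that reading, $\m{X}$ and $\m{X}'$ are absent and $\m{A},\m{B},\m{D},\m{E}$ are MV-chains.

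\begin{lemma}[Splicing]\label{l:splice}
Suppose that $\m{X}\oplus\m{A}\oplus\m{Y}$ and $\m{X}'\oplus\m{B}$ are in $\V$, and that $\m{E}\leq\m{A},\m{B}$ with $\m{E}$ non-trivial. Then there are a Wajsberg chain $\m{D}\geq\m{A}$ and a homomorphism $h\colon\m{B}\to\m{D}$ fixing $\m{E}$ such that $\m{X}\oplus\m{D}\oplus\m{Y}$ and $\m{X}'\oplus\m{D}\oplus\m{Y}$ are in $\V$.
\end{lemma}

\begin{proof}
Proposition~\ref{p:FM} gives a chain $\m{C}\geq\m{X}\oplus\m{A}\oplus\m{Y}$ in $\V$ and a homomorphism $h\colon\m{X}'\oplus\m{B}\to\m{C}$ fixing $\m{E}$. Let $\m{D}$ be the component of $\m{C}$ containing $\m{A}$, so that $\m{X}\oplus\m{D}\oplus\m{Y}\leq\m{C}$. Pick $e\in E\setminus\{1\}$. For $b\in B$, the pair $b,e$ satisfies~\eqref{e:waj}. So does the pair $h(b),e$, whence $h(b)\in D$. For $x\in X'\setminus\{1\}$ we have $h(x)\leq e<1$ and $e\to h(x)=h(x)$, that is, $h(x)\ll e$. Thus $h[\m{X}']\oplus\m{D}\oplus\m{Y}\leq\m{C}$, and $h$ is injective on $\m{X}'$ by Lemma~\ref{l:hom}(i).
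\end{proof}

To put $\m{B}$ in the place of $\m{A}$, we need a common subalgebra $\m{E}$ that forces $h$ to be injective on $\m{B}$. After passing to ultrapowers, a single $\m{E}$ serves for all infinite chains.

\begin{lemma}[Exchange]\label{l:exchange}
Suppose that $\m{X}\oplus\m{A}\oplus\m{Y}$ and $\m{B}$ are in $\V$. If $\m{A}$ and $\m{B}$ are both finite or both infinite, then $\m{X}\oplus\m{B}\oplus\m{Y}\in\V$.
\end{lemma}

\begin{proof}
If both are finite, splice with $\m{E}=\two$ and $\m{X}'$ trivial. As $\m{B}$ is simple, $h$ is injective, so $\m{X}\oplus\m{B}\oplus\m{Y}$ embeds into $\m{X}\oplus\m{D}\oplus\m{Y}\in\V$.

For the infinite case, we claim that every infinite Wajsberg chain $\m{C}$ has an ultrapower $\widehat{\m{C}}$ with an element $z$ such that
\[
b\leq z<1\ \text{ for all } b\in C\setminus\{1\},\qquad z^n\text{ is not the least element for any } n\geq 1.
\]
It suffices to satisfy finitely many of these conditions in $\m{C}$ itself. Given $b<1$ and $n$, choose $c_0<c_1<\dots<c_{n+1}$ in $C$ and put
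\[
z=\max\{b,\ c_1\to c_0,\ \dots,\ c_{n+1}\to c_n\}<1.
\]
Then $zc_{j+1}\geq(c_{j+1}\to c_j)c_{j+1}=c_j$ for each $j$, so $z^n\geq z^nc_{n+1}\geq c_1>c_0$. This proves the claim.

Take such elements $z_A\in\widehat{A}$ and $z_B\in\widehat{B}$. By Lemma~\ref{l:waj}(ii) they generate isomorphic subalgebras, which we identify and call $\m{E}$. Both $\m{X}\oplus\widehat{\m{A}}\oplus\m{Y}$ and $\widehat{\m{B}}$ embed into ultrapowers of members of $\V$. Splicing them gives $h\colon\widehat{\m{B}}\to\m{D}$ with $h(z_B)\neq 1$ and $\m{X}\oplus\m{D}\oplus\m{Y}\in\V$. By Lemma~\ref{l:hom}(i), $h$ is injective on $\m{B}$, and we conclude as before.
\end{proof}

\section{Amalgamation in basic hoops}\label{s:hoops}

The \emph{type} $\tau(\m{A})$ of a non-trivial Wajsberg chain is $\tf$ if $\m{A}$ is finite and $\ti$ if it is infinite. Let $\CW$ be a class of Wajsberg chains and $R$ a binary relation on the set of types occurring in $\CW$. Define $\K(\CW,R)$ to be the class of all sums $\m{A}_1\oplus\dots\oplus\m{A}_k$ ($k\geq 0$) of non-trivial members of $\CW$ such that $\tau(\m{A}_j)\mathrel{R}\tau(\m{A}_l)$ whenever $j<l$.

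Write $[\m{G}^*]$ for the class of finite sums of members of $[\m{G}]$, and $[(\Wn{n}\Z)^*]$ for the class of finite sums of members of $[\Wn{n}]\cup[\Z]$. Sums of classes are formed memberwise. The following table lists the classes that will occur.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
 & \CW & R & \K(\CW,R)\\ \hline
\text{(H1)} & [\m{G}] & \text{empty} & [\m{G}]\\
\text{(H2)} & [\m{G}] & \text{full} & [\m{G}^*]\\
\text{(H3)} & [\Wnw{n}] & \{(\tf,\tf),(\tf,\ti)\} & [\Wn{n}^*]\oplus[\Wnw{n}]\\
\text{(H4)} & [\Wn{n}]\cup[\Z] & (\tf,\ti)\notin R,\ (\ti,\tf)\notin R & \K_1\cup\K_2\\
\text{(H5)} & [\Wn{n}]\cup[\Z] & (\tf,\ti)\in R,\ (\ti,\tf)\notin R & \K_1\oplus\K_2\\
\text{(H6)} & [\Wn{n}]\cup[\Z] & (\tf,\ti)\notin R,\ (\ti,\tf)\in R & \K_2\oplus\K_1\\
\text{(H7)} & [\Wn{n}]\cup[\Z] & \text{full} & [(\Wn{n}\Z)^*]
\end{array}
\]
Here $\m{G}$ is any Wajsberg generator and $n\geq 1$. The class $\K_1$ is $[\Wn{n}^*]$ if $(\tf,\tf)\in R$ and $[\Wn{n}]$ otherwise. The class $\K_2$ is $[\Z^*]$ if $(\ti,\ti)\in R$ and $[\Z]$ otherwise. A transitive relation containing $(\tf,\ti)$ and $(\ti,\tf)$ is full, so (H4)--(H7) list exactly the $4+4+4+1=13$ transitive relations on $\{\tf,\ti\}$.

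We first show that the classes in the table come from varieties with the AP.

\begin{lemma}\label{l:exist}
Each class in the table is $\Vfc$ for a variety $\V$ of basic hoops.
\end{lemma}

\begin{proof}
As in \cite{AM}, we detect components with the term $c(x,y)=(y\to x)\to x$. In a chain, $t(x,y)=c(x,y)\to c(y,x)$ is less than $1$ exactly when $x\ll y$. For a tuple $\bar x$ with meet $\mu(\bar x)$, the value $c(\mu(\bar x),x_j)$ is $1$ if $\mu(\bar x)\ll x_j$ and is $x_j$ otherwise. So it always shares a component with $\mu(\bar x)$. Let $p^\circ$ result from a term $p(\bar x)$ by substituting $c(\mu(\bar x),x_j)$ for each $x_j$. Then $p^\circ\approx 1$ holds in a chain if and only if $p\approx 1$ holds in all its components. Likewise,
\[
t(\mu(\bar x),\mu(\bar y))\vee p^\circ(\bar x)\vee q^\circ(\bar y)\approx 1
\]
fails if and only if a component refuting $p\approx 1$ lies strictly below one refuting $q\approx 1$.

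Hence, for varieties $\VU,\VU_1,\VU_2$ of Wajsberg hoops, identities express the conditions ``all components are in $\VU$'' and ``no component outside $\VU_1$ lies strictly below a component outside $\VU_2$''. In every row take $\VU=\vr(\CW)$. For (H1), add the second condition with $\VU_1$ and $\VU_2$ trivial. For (H3), add it with $\VU_1=\vr(\Wn{n})$ and $\VU_2$ trivial. For (H4)--(H6), add it once for each pair missing from $R$; in these rows, type $\tf$ means being outside $\vr(\Z)$ and type $\ti$ means being outside $\vr(\Wn{n})$.
\end{proof}

\begin{lemma}\label{l:suff}
Each class in the table has the one-sided AP.
\end{lemma}

\begin{proof}
Let $\m{A}\leq\m{B},\m{C}$ be a span in the class. Outside (H3) and (H4) we even find an amalgam. For (H1) this is Proposition~\ref{p:known}(iii). Note that $[\Wn{n}]$ and $[\Z]$ are closed under subalgebras and share only the trivial hoop.

(H2), (H7). Let $\m{A}_1,\dots,\m{A}_k$ be the components of $\m{A}$ in order, and write
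\[
\m{B}=\m{X}_0\oplus\bigoplus_{j=1}^k(\m{B}_j\oplus\m{X}_j),\qquad
\m{C}=\m{Y}_0\oplus\bigoplus_{j=1}^k(\m{C}_j\oplus\m{Y}_j),
\]
where $\m{B}_j$ and $\m{C}_j$ are the components containing $\m{A}_j$. Each span $\m{A}_j\leq\m{B}_j,\m{C}_j$ lies in a single class $[\m{G}]\subseteq\CW$ and has an amalgam $\m{D}_j$ there. Then $\m{X}_0\oplus\m{Y}_0\oplus\bigoplus_{j=1}^k(\m{D}_j\oplus\m{X}_j\oplus\m{Y}_j)$ is an amalgam of the given span.

(H5), (H6). The span is the sum of a span in $\K_1$ and a span in $\K_2$. Take the sum of their amalgams.

In the two remaining rows we may assume that $\m{A}$ is non-trivial.

(H4). The span lies entirely in $\K_1$ or entirely in $\K_2$, and has an amalgam there.

(H3). Write $\m{A}=\m{A}'\oplus\m{A}''$ and $\m{B}=\m{B}'\oplus\m{B}''$, where $\m{A}''$ and $\m{B}''$ are the top components. Suppose first that $\m{A}''\leq\m{B}''$. Write $\m{C}=\m{C}'\oplus\m{C}''\oplus\m{Y}$, where $\m{C}''$ is the component containing $\m{A}''$, and collapse $\m{Y}$ by Lemma~\ref{l:hom}(ii). Then take the sum of an amalgam of $\m{A}'\leq\m{B}',\m{C}'$ in $[\Wn{n}^*]$ and an amalgam of $\m{A}''\leq\m{B}'',\m{C}''$ in $[\Wnw{n}]$.

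Otherwise $\m{A}\leq\m{B}'$, so $\m{A}$ is finite. Applying Lemma~\ref{l:waj}(iii) to the top component of $\m{C}$, we obtain by Lemma~\ref{l:hom}(ii) a homomorphism from $\m{C}$ to some $\overline{\m{C}}\in[\Wn{n}^*]$ that is injective on $\m{A}$. If $\m{D}'\in[\Wn{n}^*]$ is an amalgam of $\m{A}\leq\m{B}',\overline{\m{C}}$, then $\m{D}'\oplus\m{B}''$ is a one-sided amalgam of the given span.
\end{proof}

The converse rests on the following normal form.

\begin{lemma}\label{l:relation}
Let $\V$ be a variety of basic hoops with the AP, and let $\CW$ be the class of its Wajsberg chains. Then $\Vfc=\K(\CW,R)$ for a transitive relation $R$.
\end{lemma}

\begin{proof}
Put $s\mathrel{R}t$ if $\m{A}\oplus\m{B}\in\V$ for some $\m{A},\m{B}\in\CW$ of types $s,t$, respectively. By Lemma~\ref{l:exchange}, this then holds for all such $\m{A},\m{B}$. Closure under subalgebras gives $\Vfc\subseteq\K(\CW,R)$.

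Conversely, let $\m{A}_1,\dots,\m{A}_k\in\CW$ be non-trivial with $\tau(\m{A}_j)\mathrel{R}\tau(\m{A}_{j+1})$ for all $j<k$. We show by induction that their sum is in $\V$, the case $k\leq 2$ being known. For $k>2$, splice $\m{A}_{k-1}\oplus\m{A}_k$ and $\m{A}_1\oplus\dots\oplus\m{A}_{k-1}$ over $\m{E}=\m{A}_{k-1}$. This yields $\m{A}_1\oplus\dots\oplus\m{A}_{k-2}\oplus\m{D}\oplus\m{A}_k\in\V$ with $\m{D}\geq\m{A}_{k-1}$, as required. The case $k=3$ also shows that $R$ is transitive, since $\m{A}_1\oplus\m{A}_3\leq\m{A}_1\oplus\m{A}_2\oplus\m{A}_3$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.16]{FS}}]\label{t:BH}
A non-trivial variety $\V$ of basic hoops has the AP if and only if $\Vfc$ is one of the classes \textup{(H1)--(H7)}. Each of these classes occurs.
\end{thm}

\begin{proof}
Sufficiency and occurrence follow from Lemmas~\ref{l:exist} and~\ref{l:suff} and Proposition~\ref{p:FM}. Suppose that $\V$ has the AP, and take $\CW$ and $R$ as in Lemma~\ref{l:relation}. Splicing with $\m{X},\m{X}',\m{Y}$ trivial shows that $\CW$ has the one-sided AP. So the variety of Wajsberg hoops in $\V$ has the AP, and $\CW$ is as in Proposition~\ref{p:known}(ii).

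If $\CW=[\Wn{n}]\cup[\Z]$, every transitive $R$ is in the table. If $\CW$ is $[\Wn{n}]$ or $[\Z]$, only one type occurs, so $R$ is empty or full.

This leaves $\CW=[\m{G}]$ with $\m{G}=\Wnw{n}$ or $\m{G}=\IWH$. Here the two types are represented by $\two$ and $\m{G}$, and $\two\leq\m{G}$. For $\m{A}\in\CW$ we have $\m{A}\oplus\m{G}\in\V$ if and only if $\m{A}\oplus\two\in\V$: in one direction take a subalgebra, and in the other splice $\m{G}$ and $\m{A}\oplus\two$ over $\two$. Hence $R=S\times\{\tf,\ti\}$ for a set $S$ of types. As $\two\leq\m{G}$, $\ti\in S$ implies $\tf\in S$. So we are in (H1) or (H2) unless $S=\{\tf\}$. For $\m{G}=\Wnw{n}$, that case is (H3). For $\m{G}=\IWH$ it cannot arise: if $\tf\in S$, then $\Wn{k}\oplus\two\in\V$ for all $k$, and a non-principal ultraproduct of these chains shows that $\ti\in S$.
\end{proof}

For fixed $\CW$, the classes $\K(\CW,R)$ are ordered as the relations $R$ are, and they form an interval in the poset of varieties with the AP. This recovers the intervals of \cite[Lemmas 4.13--4.15]{FS}: a two-element chain for each of $\Wn{n}$, $\Z$, and $\IWH$, a three-element chain for $\Wnw{n}$, and the thirteen-element lattice for $[\Wn{n}]\cup[\Z]$.

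\section{Amalgamation in BL-algebras}\label{s:BL}

Let $\BHAP$ be the collection of classes $\VU_{\mathrm{fc}}$, where $\VU$ is a variety of basic hoops with the AP. By Theorem~\ref{t:BH}, it consists of the classes (H1)--(H7) and the class $\CT$ of trivial hoops. For a non-trivial variety $\V$ of BL-algebras, let $\luk(\V)$ and $\basic(\V)$ be the classes of heads and of tails of its chains, and put $\basicfc(\V)=\basic(\V)_{\mathrm{fc}}$. Thus $\luk(\V)$ consists of the MV-chains in $\V$, and a chain $\m{Y}$ is in $\basic(\V)$ if and only if $\two\oplus\m{Y}\in\V$.

\begin{lemma}\label{l:parts}
If a non-trivial variety $\V$ of BL-algebras has the AP, then $\luk(\V)=[\m{G}]$ for an MV generator $\m{G}$, and $\basicfc(\V)\in\BHAP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:splice}, $\luk(\V)$ has the one-sided AP, so Propositions~\ref{p:FM} and~\ref{p:known}(i) give the first claim. The construction $\m{Y}\mapsto\two\oplus\m{Y}$ preserves homomorphic images, subalgebras, and ultraproducts. Hence $\basic(\V)$ is closed under $\hspu$ and is the class of chains of a variety. Given a span $\m{A}\leq\m{B},\m{C}$ in $\basic(\V)$, take a chain in $\V$ that is a one-sided amalgam of $\two\oplus\m{A}\leq\two\oplus\m{B},\two\oplus\m{C}$. Its tail is a one-sided amalgam of the given span, so Proposition~\ref{p:FM} gives the second claim.
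\end{proof}

Let $\CL\in\BHAP$. Call a class $\CL'$ with $\CT\subseteq\CL'\subseteq\CL$ \emph{saturated} in $\CL$ if
\[
\m{E}\in\CL'\iff\m{Y}\in\CL'\qquad\text{whenever }\m{E}\leq\m{Y}\in\CL\text{ and $\m{E}$ is non-trivial.}
\]

\begin{lemma}\label{l:sat}
The saturated subclasses of $\CL\in\BHAP$ are $\CT$, $\CL$, and, when $\CL=\K_1\cup\K_2$ is as in \textup{(H4)}, also $\K_1$ and $\K_2$.
\end{lemma}

\begin{proof}
These classes are clearly saturated. Let $\CL'\neq\CT,\CL$ be saturated. Each non-trivial member of $\CL$ contains a copy of $\two$ or $\Z$, and it is in $\CL'$ exactly when that copy is. So both $\two$ and $\Z$ are in $\CL$, exactly one of them is in $\CL'$, and no member of $\CL$ contains both. In particular, $\CL$ omits $\Wnw{1}$, $\two\oplus\Z$, and $\Z\oplus\two$. Only (H4) meets these requirements. There $\CL'=\K_1$ if $\two\in\CL'$, and $\CL'=\K_2$ if $\Z\in\CL'$.
\end{proof}

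Call $(\m{G},\CL,\CL')$ \emph{admissible} if $\m{G}$ is an MV generator, $\CL\in\BHAP$, $\CL'$ is saturated in $\CL$, and $\CL'=\CL$ unless $\m{G}=\Smw{m}$ for some $m$. Put
\[
\CM(\m{G},\CL,\CL')=\{\m{A}\oplus\m{Y}\mid\m{A}\in[\m{G}],\ \m{Y}\in\CL,\text{ and $\m{Y}\in\CL'$ if $\m{A}$ is infinite}\}.
\]

\begin{lemma}\label{l:BLsuff}
For each admissible triple, $\CM(\m{G},\CL,\CL')=\Vfc$ for a variety $\V$ of BL-algebras with the AP.
\end{lemma}

\begin{proof}
The maps $x\mapsto\neg\neg x$ and $y\mapsto(\neg\neg y\to y)$ send a BL-chain onto its head and onto its tail. Substitute the first for the variables of a term $p(\bar x)$ and the second for the variables of a $0$-free term $q(\bar y)$, obtaining $p'$ and $q'$. Then $p'\approx 1$ says that the head satisfies $p\approx 1$, $q'\approx 1$ says that the tail satisfies $q\approx 1$, and $p'\vee q'\approx 1$ says that one of these holds. By Lemmas~\ref{l:sat} and~\ref{l:exist}, $\CL=\VU_{\mathrm{fc}}$ and $\CL'=\VU'_{\mathrm{fc}}$ for varieties $\VU,\VU'$. So we may define $\V$ by identities saying that the head is in $\vr(\m{G})$, that the tail is in $\VU$, and, if $\m{G}=\Smw{m}$, that the head is in $\vr(\Sm{m})$ or the tail is in $\VU'$.

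It remains to find a one-sided amalgam of a span $\m{A}\leq\m{B},\m{C}$ in $\Vfc$. By Lemma~\ref{l:suff}, the span of tails has a one-sided amalgam $g\colon\m{C}_+\to\m{Y}$ with $\m{Y}\in\CL$. If $\m{A}_+$ is trivial, we choose $\m{Y}=\m{B}_+$ and $g$ constant.

Suppose that $\m{B}_+\in\CL'$. Then $\m{Y}\in\CL'$, since $\m{B}_+$ equals $\m{Y}$ or is a non-trivial subalgebra of it. Take an amalgam $f\colon\m{C}_0\to\m{D}$ of the span of heads in $[\m{G}]$. Then $f\cup g\colon\m{C}\to\m{D}\oplus\m{Y}$ is as required.

Suppose that $\m{B}_+\notin\CL'$. Then $\m{G}=\Smw{m}$ and $\m{B}_0$ is finite, so we may assume $\m{B}_0\leq\Sm{m}$. Let $f\colon\m{C}_0\to\Sm{m}$ be as in Lemma~\ref{l:waj}(iii); it fixes $\m{A}_0$ by Lemma~\ref{l:waj}(i). If $\m{C}_0$ is finite, then $f$ is injective. If not, then $\m{C}_+\in\CL'$, so saturation forces $\m{A}_+$ to be trivial, and $g$ is constant. By Lemma~\ref{l:hom}(ii), $f\cup g\colon\m{C}\to\Sm{m}\oplus\m{Y}$ is as required.
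\end{proof}

\begin{lemma}\label{l:BLnec}
If a non-trivial variety $\V$ of BL-algebras has the AP, then $\Vfc=\CM(\m{G},\CL,\CL')$ for an admissible triple.
\end{lemma}

\begin{proof}
Take $\m{G}$ and $\CL=\basicfc(\V)$ from Lemma~\ref{l:parts}, and put $\CL'=\{\m{Y}\in\CL\mid\m{G}\oplus\m{Y}\in\V\}$. By Lemma~\ref{l:exchange}, each finite head is interchangeable with $\two$, and each infinite head with $\m{G}$. Hence $\Vfc=\CM(\m{G},\CL,\CL')$, and $\CL'=\CL$ if $\m{G}$ is finite. If $\m{G}=\IMV$ and $\m{Y}\in\CL$, then $\Sm{k}\oplus\m{Y}\in\V$ for all $k$. A non-principal ultraproduct of these chains has an infinite head and a tail containing $\m{Y}$, so again $\CL'=\CL$.

Finally we check saturation. Clearly $\CL'$ contains $\CT$ and is closed under subalgebras. Let $\m{E}\leq\m{Y}\in\CL$ with $\m{E}\in\CL'$ non-trivial. Proposition~\ref{p:FM} gives a chain $\m{D}\geq\two\oplus\m{Y}$ in $\V$ and a homomorphism $h\colon\m{G}\oplus\m{E}\to\m{D}$ fixing $\two\oplus\m{E}$. By Lemma~\ref{l:hom}(i), $h$ embeds $\m{G}$ into the head of $\m{D}$, while $\m{Y}$ lies in its tail. Thus $\m{G}\oplus\m{Y}\in\V$, that is, $\m{Y}\in\CL'$.
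\end{proof}

Writing out the admissible triples gives the classification.

\begin{thm}[{\cite[Theorem 5.11]{FS}}]\label{t:BL}
A variety $\V$ of BL-algebras has the AP if and only if it is trivial, or $\CL=\basicfc(\V)$ belongs to $\BHAP$ and $\Vfc$ has one of the following forms:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $[\m{G}]\oplus\CL$, where $\m{G}$ is $\Sm{m}$, $\Smw{m}$, or $\IMV$;
\item $([\Sm{m}]\oplus\CL)\cup[\Smw{m}]$;
\item $([\Smw{m}]\oplus\K_1)\cup([\Sm{m}]\oplus\K_2)$ or $([\Sm{m}]\oplus\K_1)\cup([\Smw{m}]\oplus\K_2)$, where $\CL=\K_1\cup\K_2$ with $\K_1\in\{[\Wn{n}],[\Wn{n}^*]\}$ and $\K_2\in\{[\Z],[\Z^*]\}$.
\end{enumerate}
Here $m,n\geq 1$, and $\luk(\V)$ is $[\m{G}]$ in \textup{(1)} and $[\Smw{m}]$ in \textup{(2)} and \textup{(3)}. Every such class occurs.
\end{thm}

\begin{proof}
By Lemma~\ref{l:sat}, the classes $\CM(\m{G},\CL,\CL')$ of admissible triples are exactly those displayed: $\CL'=\CL$ gives (1), $\CL'=\CT$ gives (2), and $\CL'\in\{\K_1,\K_2\}$ gives (3). Since $\Vfc$ determines $\V$, Lemmas~\ref{l:BLsuff} and~\ref{l:BLnec} complete the proof.
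\end{proof}

\begin{cor}
The varieties of BL-algebras with the AP form a countably infinite set, and so do the varieties of basic hoops with the AP.
\end{cor}

\section{Logical consequences}\label{s:logic}

An axiomatic extension of $\m{BL}$, or of its negation-free fragment, has deductive interpolation exactly when the variety that algebraizes it has the AP; see \cite{MMT}. We therefore recover the answer to Montagna's question given in \cite{FS}.

\begin{prop}
The consistent axiomatic extensions of $\m{BL}$ with deductive interpolation are the logics of the classes \textup{(1)--(3)} in Theorem~\ref{t:BL}. Those of its negation-free fragment are the logics of the classes \textup{(H1)--(H7)}. Both families are countably infinite.
\end{prop}

\section{Concluding remarks}\label{s:end}

The proof explains why the list is so small. Once the available components are fixed, a variety of basic hoops with the AP is determined by the answers to at most four questions, namely which ordered pairs of types occur. A variety of BL-algebras with the AP needs at most two more: whether $\two$, and whether $\Z$, may lie above an infinite head.

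Lemmas~\ref{l:splice}, \ref{l:exchange}, and~\ref{l:relation} use no classification of varieties of MV-algebras or Wajsberg hoops. It would be interesting to know for which other varieties with an ordinal sum decomposition the components fall into finitely many exchange classes.

\end{document}
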